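# Theory of periodic resistor networks: When the two-point resistance has a closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide which doubly periodic planar networks with algebraic conductances have elementary two-point resistances, meaning linear combinations of $1/\pi$ and of logarithms divided by $\pi$. They are exactly the networks whose spectral curve has genus zero. On a graph that admits an isoradial drawing, the bond resistances alone are elementary only for Kenyon's isoradial conductances. With equal resistors this leaves the square, triangular and honeycomb lattices. In three dimensions we show that the spectral surface is never rational and that some resistance is always transcendental. Finally, we characterize the numbers that occur as resistances in periodic networks of unit resistors. Up to a power of $\pi$, they include every positive period of Kontsevich and Zagier.

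## 1. Introduction

On the infinite square lattice of unit resistors, the resistance between any two nodes is $a+b/\pi$ with $a$ and $b$ rational. Similar expressions hold on the triangular, honeycomb, kagome and dice lattices [2, 3], and the square-octagon lattice brings in $\operatorname{arcsec}(3)/\pi$ [4]. Kenyon [5] found a large family of solvable planar networks, the isoradial ones. For the simple cubic lattice there is an evaluation in terms of Watson's integral [6].

Wu [1] expressed the two-point resistance of any finite network through the spectrum of its Laplacian. In the infinite-size limit this gives an integral for every periodic network [3]. The integral has been evaluated one lattice or one family at a time. To our knowledge, no lattice in two dimensions has been proved to lack a closed form of the above kind.

Here we take up the general question. Section 2 writes resistances as integrals over the spectral variety. Sections 3 and 4 give the criterion for a closed form in two dimensions. Section 5 shows that the mechanism behind the planar closed forms cannot occur in three dimensions, and Section 6 identifies the set of all possible values. Section 7 proves a local sum rule used in Section 4.

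Our transcendence tool is Wüstholz's analytic subgroup theorem [7], applied as in [8]. The link between isoradial weights and curves of genus zero is due to Kenyon and Okounkov [9] for dimers; see [10, 11] for Laplacians. What is new is that the numerical values of the resistances detect this structure.

Let $\mathcal L$ be a connected network with nodes $(x,j)$, where $x\in\mathbb Z^d$ and $1\le j\le n$. It is invariant under translations in $x$ and has finitely many bonds per cell. Unless otherwise stated, the conductances $c_e$ are positive algebraic numbers. For nodes $\alpha=(x,i)$ and $\beta=(y,j)$ put $b_{\alpha\beta}(z)=z^x\mathbf e_i-z^y\mathbf e_j$. The Laplacian acts on Bloch waves as the $n\times n$ matrix

$$\mathbf L(z)=\sum_e c_e\,b_e(z)\,b_e(1/z)^T,$$

where the sum runs over the bonds of one cell. Define

$$P=\det\mathbf L,\qquad H_{\alpha\beta}=b_{\alpha\beta}(1/z)^T(\operatorname{adj}\mathbf L)\,b_{\alpha\beta}(z),$$

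and let $D_j$ be the $j$th principal cofactor of $\mathbf L$. Both $P$ and $D_j$ are *even*, that is, invariant under $z\to1/z$. For a bond $e$, the polynomial $P$ is affine in $c_e$ with slope $H_e$.

Write $\langle\cdot\rangle$ for the average over the torus $|z_1|=\dots=|z_d|=1$. Wu's formula with periodic boundary conditions is a Riemann sum, and its limit is

$$R_{\alpha\beta}=\langle H_{\alpha\beta}/P\rangle .\tag{1}$$

The integrand lies between $0$ and the resistance of any path from $\alpha$ to $\beta$. Free and wired boundaries give the same limit [12].

We call a number **elementary** if it has the form

$$\frac1\pi\Big(\beta_0+\sum_j\beta_j\log\alpha_j\Big),\qquad \alpha_j,\beta_j\ \text{algebraic}.\tag{2}$$

This class contains all algebraic numbers, since $\log(-1)=i\pi$. It also contains $1/\pi$, $\sqrt3/\pi$ and $\operatorname{arcsec}(3)/\pi$. A number that is not elementary is in particular transcendental. Our negative results concern the class (2); they do not exclude nonlinear expressions such as products of gamma values.

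**A probabilistic interpretation:** The number $c_eR_e$ is the probability that the bond $e$ belongs to the weighted random spanning forest of $\mathcal L$ [12]. If $\mathcal L$ is planar and the dual bond has conductance $c_e^*=1/c_e$, then

$$c_eR_e+c_e^*R_e^*=1.\tag{3}$$

Our results on bond resistances are therefore also results on spanning trees.

## 2. The two-point resistance: A residue formula

The matrix $\mathbf L(\mathbf 1)$ is the Laplacian of a finite connected network, so $D\equiv D_1$ is positive at $\mathbf 1=(1,\dots,1)$. A normalized Bloch wave of energy $\lambda$ changes by $O(\sqrt\lambda)$ across each bond. Following paths from a node to its translates shows that $\lambda\ge\text{const}\cdot|z-\mathbf 1|^2$. Hence $P>0$ on the torus except at $\mathbf 1$, and

$$P(e^u)=-Q(u)+O(|u|^4)\tag{4}$$

with $Q$ a positive definite quadratic form.

Let $d\ge2$. Write $P=P_0P_1$, where $P_0$ collects the irreducible factors that vanish at $\mathbf 1$. By (4), $P_0$ has no repeated factor, and it is irreducible if $d\ge3$. We call

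$$X=\{z\in(\mathbb C^*)^d:\ P_0(z)=0\}$$

the *spectral curve* or *spectral surface*. It carries the form

$$\omega=\frac{d\log z_1\wedge\dots\wedge d\log z_{d-1}}{z_d\,\partial P_0/\partial z_d},$$

which depends on the basis of $\mathbb Z^d$ only through a sign.

Choose the basis so that the highest and lowest coefficients of $P$, as a polynomial in $z_d$, are monomials. This excludes only finitely many hyperplanes of directions for the $\log|z_d|$ axis. Let $\gamma$ be the part of $X$ on which $|z_1|=\dots=|z_{d-1}|=1$ and $|z_d|\le1$, oriented by $\arg z_1,\dots,\arg z_{d-1}$.

Let $g$ be a Laurent polynomial with algebraic coefficients and $g(\mathbf 1)=0$. Then $g/P_0$ is integrable on the torus, and the residue theorem in $z_d$ gives

$$\langle g/P_0\rangle=a+(2\pi i)^{1-d}\int_\gamma g\,\omega .\tag{5}$$

The term $a$ comes from the pole at $z_d=0$. It is the constant term of a Laurent polynomial with algebraic coefficients, so it is algebraic.

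Let $\mathcal V$ be the span of all the $R_{\alpha\beta}$ over the field $\overline{\mathbb Q}$ of algebraic numbers.

**Lemma 1.** *The space $\mathcal V$ contains $1$, and it contains $(2\pi i)^{1-d}\int_\gamma gD\omega$ for every $g$ as above.*

*Proof.* The first claim is Foster's identity $\sum_ec_eR_e=\langle\operatorname{tr}\mathbf L^{-1}\mathbf L\rangle=n$.

By (1), the resistance between $(0,1)$ and $(x,1)$ is $\langle(2-z^x-z^{-x})D/P\rangle$. Since $D/P$ is even, $\langle gD/P_0\rangle=\langle gP_1D/P\rangle$ depends only on the even part of $gP_1$. That part vanishes at $\mathbf 1$, so it is a combination of the polynomials $2-z^x-z^{-x}$. Now apply (5). QED •

**Example 1:** For $d=1$ the integrand of (1) is a rational function with no pole on the circle. Every resistance is a sum of residues and is therefore algebraic.

## 3. Two-dimensional networks

The genus of a curve always means the genus of its smooth projective model.

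**Theorem 1.** *Let $\mathcal L$ be doubly periodic, planar or not.*

*(a) The curve $X$ is irreducible, and $1/\pi\in\mathcal V$. In particular, some resistance is transcendental.*

*(b) If $X$ has positive genus, then some two-point resistance is not elementary.*

*(c) If every component of $P=0$ has genus zero, then every two-point resistance is elementary.*

We use the analytic subgroup theorem in the following form [7, 8]. Let $G$ be a connected commutative algebraic group over $\overline{\mathbb Q}$, and let $u\in\operatorname{Lie}G(\mathbb C)$ satisfy $\exp u\in G(\overline{\mathbb Q})$. Suppose a linear form $\ell$ defined over $\overline{\mathbb Q}$ vanishes at $u$. Then $u$ lies in the Lie algebra of a connected algebraic subgroup, and $\ell$ vanishes on that Lie algebra.

**Lemma 2.** *Let $\eta$ be a holomorphic differential on a smooth projective curve, both defined over $\overline{\mathbb Q}$. Let $\gamma$ be a chain whose boundary consists of algebraic points. If $(2\pi i)^{-1}\int_\gamma\eta$ is elementary, it is zero.*

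*Proof.* Suppose $\int_\gamma\eta=\beta_0+\sum_{j=1}^r\beta_j\log\alpha_j$. Let $J$ be the Jacobian, and let $u_J\in\operatorname{Lie}J$ be integration over $\gamma$. Take

$$G=J\times\mathbb G_a\times\mathbb G_m^r,\qquad u=(u_J,1,\log\alpha_1,\dots,\log\alpha_r).$$

Then $\exp u$ is algebraic, and the assumed relation is a linear form $\ell$ vanishing at $u$.

An abelian variety and a connected linear group have no nontrivial common quotient. So the subgroup given by the theorem is the product of a subgroup of $J$ and a linear group. Its Lie algebra therefore contains $(u_J,0)$, and $\ell(u_J,0)=\int_\gamma\eta$ vanishes. QED •

*Proof of Theorem 1.* Let $U$ be the normalization of $X$. By (4), $X$ has two branches $u_2=\tau u_1+\cdots$ and $u_2=\bar\tau u_1+\cdots$ at $\mathbf 1$, with $\operatorname{Im}\tau>0$. Let $p$ and $p'$ be the corresponding points of $U$.

Put $z_1=e^{ik}$. The first branch has $|z_2|<1$ for small $k>0$, and the second for small $k<0$. Nowhere else does a root $z_2$ reach the unit circle, $0$ or $\infty$. Hence $\gamma$ is a compact chain in $U$ with

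$$\partial\gamma=p'-p.$$

A boundary has degree zero on each component, so $p$ and $p'$ lie on the same component. Every component of $X$ passes through $\mathbf 1$, so $X$ is irreducible.

We claim that

$$\frac1{2\pi i}\int_\gamma\eta\in\mathcal V\quad\text{for every regular differential $\eta$ on $U$ defined over }\overline{\mathbb Q}.\tag{6}$$

The conductor of $X$ is a nonzero ideal of the ring $\mathcal O(U)$ that is contained in $\mathcal O(X)$. So the forms $gD\omega$ of Lemma 1 include a nonzero $\mathcal O(U)$-module of differentials. They therefore include all regular differentials that vanish to sufficiently high order on a certain finite set, which we take to contain $p$ and $p'$.

By the Chinese remainder theorem, choose $h\in\mathcal O(U)$ with $h(p)=h(p')=0$ such that $\eta-dh$ vanishes to that order on this set. Since $\int_\gamma dh=0$, Lemma 1 gives (6).

(a) Apply (6) to $\eta=dh$ with $h(p)=0$ and $h(p')=1$.

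(b) Suppose every holomorphic differential on the completion of $U$ had integral zero over $\gamma$. By Abel's theorem $p'-p$ would be a principal divisor, and the genus would be zero. So in positive genus some holomorphic $\eta$, which we may take over $\overline{\mathbb Q}$, has $\int_\gamma\eta\ne0$. By Lemma 2, the number in (6) is not elementary. Elementary numbers form a vector space over $\overline{\mathbb Q}$, so some resistance is not elementary.

(c) Integrate (1) over $z_2$ by residues. Cut the circle $|z_1|=1$ at $1$ and at the finitely many algebraic points where distinct roots merge. On each open arc, the residue at a root is a rational function on a component of $P=0$.

That component has a rational parameter $t$ over $\overline{\mathbb Q}$. So the residue times $d\log z_1$ has a primitive $r(t)+\sum\beta_j\log(t-t_j)$, with $r$ rational and all constants algebraic. The residue at $z_2=0$ has a primitive of the same kind in $z_1$.

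The sum of the residues is bounded, so the sum of the primitives has a finite limit at each end $z_1^0$ of the arc. This limit is the constant term of its expansion in fractional powers of $z_1-z_1^0$ and in $\log(z_1-z_1^0)$. That constant term has the form $\beta_0+\sum\beta_j\log\alpha_j$. Dividing by $2\pi i$ gives (2). QED •

**Example 2:** For the square lattice, $P=4-z_1-z_1^{-1}-z_2-z_2^{-1}$. The Newton polygon has one interior lattice point, and the double point at $\mathbf 1$ lowers the genus from one to zero. The same happens for the triangular and honeycomb lattices.

**Example 3:** The elongated triangular lattice consists of alternating rows of squares and triangles. With unit resistors and $s=2+z_1+z_1^{-1}$,

$$P=s^2-15s+48-z_2(1+z_1)-z_2^{-1}(1+z_1^{-1}).$$

The discriminant in $z_2$ is

$$(s^2-15s+48)^2-4s=(s-4)(s-9)(s^2-17s+64).$$

Since $s-4=(z_1-1)^2/z_1$, the curve is birational to $y^2=z_1^3(s-9)(s^2-17s+64)$. The right side is a sextic in $z_1$ with distinct roots, so the genus is two. This lattice has resistances that are not elementary.

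## 4. Planar networks

Let $\mathcal L$ be embedded periodically in the plane. For any positive real conductances, $P=0$ is then a possibly singular Harnack curve [13, Theorem 1.4]. By [14] this has three consequences.

- **(H1)** $P$ is irreducible.
- **(H2)** The map $z\mapsto(\log|z_1|,\log|z_2|)$ is at most two-to-one on $X$.
- **(H3)** Every singular point of $X$ is a real double point with local equation $x_1^2+x_2^2=0$.

By (H1), Theorem 1 settles every planar network: *all resistances are elementary if and only if the spectral curve has genus zero.* We now turn this into a condition on the conductances.

A *rhombic structure* is a periodic choice of angles $\theta_e\in(0,\pi/2)$ such that, for every node $v$ and every face $f$,

$$\sum_{e\text{ at }v}\theta_e=\pi,\qquad\sum_{e\text{ around }f}\Big(\frac\pi2-\theta_e\Big)=\pi .\tag{7}$$

Replace each bond by a unit rhombus that has the bond as a diagonal and angle $2\theta_e$ at its ends. By (7) the rhombi tile the plane. In the resulting *isoradial* drawing, every face is inscribed in a unit circle.

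We call the graph *rhombic* if it has such a structure. This is a combinatorial condition: no zigzag path crosses itself, and no two cross more than once [15]. It holds for the square, triangular and honeycomb graphs with any unit cell, and it passes to the dual graph.

Kenyon [5] showed that

$$c_e=\tan\theta_e\quad\text{implies}\quad c_eR_e=2\theta_e/\pi .\tag{8}$$

**Theorem 2.** *For a network on a rhombic graph the following are equivalent.*

*(i) Every two-point resistance is elementary.*

*(ii) The resistance across every bond is elementary.*

*(iii) The spectral curve has genus zero.*

*(iv) There are a rhombic structure and a constant $\lambda$ with $c_e=\lambda\tan\theta_e$ for all $e$.*

*Proof.* We have seen that (iii) implies (i), and (i) contains (ii).

Assume (iv). Along a path in the rhombic tiling with steps $e^{i\alpha}$, form the product of the factors $(t+e^{i\alpha})/(t-e^{i\alpha})$. As a function of the final node, this is a harmonic Bloch wave [5]. Its multipliers are rational in $t$. They equal $1+2\varpi_j/t+O(t^{-2})$ for large $t$, where the $\varpi_j\neq0$ are the periods of the tiling. So there is a nonconstant rational map from the $t$-line to $X$, and (iii) follows.

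Now assume (ii). The Proposition of Section 7 states that $\sum_{e\text{ at }v}c_eR_e$ either equals $2$ or is not elementary. So it equals $2$ at every node. By (3), the same argument for the dual network gives $\sum_{e\text{ around }f}(1-c_eR_e)=2$ at every face.

A rhombic graph has no bridge, so $0<c_eR_e<1$. The angles

$$\theta_e=\frac\pi2\,c_eR_e$$

therefore form a rhombic structure. By (8), the conductances $c_e'=\tan\theta_e$ satisfy $c_e'R_e'=c_eR_e$.

It remains to show that $a_e=\log(c_e'/c_e)$ is constant. We use a convexity argument of the kind found in [16]. Let $F(t)=\langle\log P\rangle$, computed with the conductances $c_ee^{ta_e}$. Its derivative is the sum of the $a_e$ weighted by the bond probabilities, so $F'(0)=F'(1)$.

Let $\Pi(z)$ be the orthogonal projection onto the vectors of voltage drops of Bloch waves, each drop being multiplied by the square root of the conductance. Regard $a$ as a diagonal matrix. Differentiating twice gives

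$$F''=\langle\operatorname{tr}(a^2\Pi-a\Pi a\Pi)\rangle=\langle\|(1-\Pi)a\Pi\|_{\rm HS}^2\rangle\ge0 .$$

Hence $F''\equiv0$. So for every $z\ne\mathbf 1$ on the torus, multiplication by $a$ sends voltage drops to voltage drops.

Apply this to the potential that is $1$ at a node $v$ and $0$ elsewhere. Its drops, multiplied by $a$, must sum to zero around each face. Faces are convex polygons, so this says that $a_e=a_{e'}$ for consecutive bonds $e,e'$ at $v$. By connectedness $a$ is constant. QED •

**Corollary.** *Among rhombic lattices of unit resistors, only the square, triangular and honeycomb lattices have all their bond resistances elementary.*

Indeed, (iv) makes $\theta_e$ constant. By (7), all nodes then have the same degree and all faces have the same number of sides. The kagome, dice and square-octagon lattices are not rhombic; their closed forms fall under Theorem 1(c).

**Example 4:** The $(3,4,6,4)$ lattice is rhombic, with $\theta=\pi/6$ on the sides of triangles and $\theta=\pi/3$ on the sides of hexagons. With unit resistors, Foster's identity shows that its two bond resistances add up to $1$. By the Corollary neither is elementary, so both are transcendental. If the resistors on the triangles are raised to $3$, then (iv) holds and every two-point resistance becomes elementary.

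## 5. Three-dimensional networks

The planar closed forms come from a rational parametrization of the harmonic Bloch waves. We show that no three-dimensional network has one.

**Theorem 3.** *Let $\mathcal L$ be triply periodic.*

*(a) A smooth projective model of $X$ carries a holomorphic two-form $\eta$ such that $\pi^{-2}\int_\gamma\eta$ is a nonzero element of $\mathcal V$. In particular, $X$ is not rational.*

*(b) Some quadratic form with algebraic coefficients in the two-point resistances equals $1/\pi^2$. In particular, some resistance is transcendental.*

*Proof.* Let $Z\subset X$ be the zero set of $\varphi=(z_1-1)D\,\partial P_0/\partial z_3$. It is a curve that contains all singular points of $X$. Blow up the closure of $X$ in $(\mathbb P^1)^3$, leaving $X\setminus Z$ untouched, to obtain a smooth projective surface $S$ in which $Y=S\setminus(X\setminus Z)$ has normal crossings. Let $U$ and $\tilde Z$ be the preimages of $X$ and $Z$, and let $E$ be the fibre over $\mathbf 1$.

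*1. The cycle $\gamma$ has self-intersection $1/2$.* Let $\rho:U\setminus E\to S^2$ send a point to the direction of $(\log|z_1|,\log|z_2|,\log|z_3|)$.

By (4), after a real linear change of $u=\log z$, the tangent cone at $\mathbf 1$ is $u\cdot u=0$. Write $u=a+ib$ with $a,b$ real. The link of the cone is the set of orthonormal frames $(a,b,a\times b)$, which is $SO(3)$, and $\rho$ becomes the map to $a$. Thus $\rho$ is a submersion near $E$.

Outside finitely many great circles of directions, one monomial of $P_0$ dominates far along the ray. There the fibres of $\rho$ stay, locally uniformly, in a compact part of $U$. By Sard's theorem the regular values are open and dense among these directions. Choose a rational one, and take it as the negative $\log|z_3|$ axis in (5). Then $\gamma$ is the closure of a smooth fibre of $\rho$, up to an overall sign of orientation.

The link is a rational homology sphere. So a rational chain in $E$ closes $\gamma$ into a class in $H_2(S,\mathbb Q)$ orthogonal to the curves of $E$, as in Mumford's intersection theory [17]. We call this class $\gamma$ too.

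A neighbouring fibre of $\rho$ gives the same class and meets $\gamma$ only over $\mathbf 1$. Hence $\gamma\cdot\gamma$ is the linking number in $SO(3)$ of two fibres of the map to $a$. These fibres are cosets of the rotations about the first axis.

The complex lines of the cone cut out the cosets of the rotations about the third axis. A right translation of $SO(3)$ preserves orientation and carries one family of circles to the other. Two lines on a quadric cone have intersection number $1/2$. Therefore

$$\gamma\cdot\gamma=\tfrac12 .\tag{9}$$

*2. The periods lie in $\mathcal V$.* Let $W\subset H^2(S)$ be the orthogonal complement of the components of $Y$. We claim that

$$(2\pi i)^{-2}\int_\gamma\eta\in\mathcal V\quad\text{for every de Rham class $\eta\in W$ defined over }\overline{\mathbb Q}.\tag{10}$$

Such a class restricts to zero on $\tilde Z$, so it comes from $H^2(U,\tilde Z)$.

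Since $U\to X$ is a sequence of blow-ups over $Z$, there is an effective divisor $B$ with support $\tilde Z$ such that $-B$ is ample over $X$. For every $N\ge1$, the complex $\Omega^\bullet(\log\tilde Z)(-NB)$ computes $H^*(U,\tilde Z)$. As $X$ is affine, its terms have no higher cohomology when $N$ is large. So $\eta$ is represented by a regular two-form on $U$ that vanishes to arbitrarily high order along $\tilde Z$.

This form is $\varphi^Mf\omega$, with $f\in\mathcal O(U)$ and $M$ as large as we please. A fixed power of $\varphi$ multiplies $\mathcal O(U)$ into $\mathcal O(X)$. The form is therefore $gD\omega$ with $g(\mathbf 1)=0$, and Lemma 1 gives (10).

*3. The Hodge index theorem.* Let $A$ be the pullback of the class $\mathcal O(1,1,1)$. It is represented by a divisor in $S\setminus U$, so $A\cdot\gamma=0$, while $A\cdot A>0$.

If $\gamma$ had Hodge type $(1,1)$, the Hodge index theorem would give $\gamma\cdot\gamma\le0$, contrary to (9). So some holomorphic two-form, which we may take over $\overline{\mathbb Q}$, has nonzero integral over $\gamma$. Holomorphic two-forms lie in $W$, and (a) follows from (10).

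The span of the components of $Y$ contains $A$, so the index theorem makes it nondegenerate. Decompose $\gamma=\gamma_Y+\gamma_W$ accordingly. Since $\gamma_Y\cdot A=0$, we have $\gamma_Y^2\le0$. Thus $\gamma_W^2$ is a rational number not less than $1/2$.

Let $\eta_j$ be a basis of $W$ over $\overline{\mathbb Q}$. Then $\int_S\eta_j\wedge\eta_k=(2\pi i)^2K_{jk}$ with $K$ algebraic and invertible. By (10), $\int_\gamma\eta_j=(2\pi i)^2r_j$ with $r_j\in\mathcal V$. Poincaré duality gives

$$\gamma_W^2=(2\pi i)^2\sum_{j,k}(K^{-1})_{jk}\,r_jr_k,$$

which proves (b). QED •

**Example 5:** On the simple cubic lattice, every resistance is a rational combination of $1$, $g_0$ and $1/(\pi^2g_0)$, where $g_0$ is Watson's integral [6]. The product of the last two numbers is the relation of Theorem 3(b).

We do not prove that the number in Theorem 3(a) is non-elementary. That would need an analogue of Lemma 2 for surfaces.

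## 6. Higher-dimensional networks

We now let the dimension vary. A *Nash function* will mean a real-analytic function that is algebraic over the rational functions with rational coefficients.

**Theorem 4.** *A number $r>0$ is a two-point resistance in some periodic network of unit resistors if and only if*

$$r=\frac1{\pi^k}\int_{[-1,1]^k}g(x)\,dx\tag{11}$$

*for some $k\ge1$ and some Nash function $g$ on a neighbourhood of the cube.*

By a theorem of Ayoub [18], every period in the sense of Kontsevich and Zagier [19] is, up to a power of $2\pi i$, the integral over a cube of an algebraic function holomorphic near the cube. Hence every positive real period, multiplied by a suitable integer power of $\pi$, is a resistance.

*Proof.* For necessity, substitute $z_j=(1+it_j)^2/(1-it_j)^2$ in (1), with $t\in[-1,1]^d$. This gives $\pi^{-d}$ times the integral of a rational function that is singular only at $t=0$.

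Cut the cube into $2d$ pyramids with apex $0$. In each put $t=sy$, with $y$ on a face and $0\le s\le1$. Both $H_{\alpha\beta}$ and $P$ are divisible by $s^2$, and $P/s^2$ does not vanish, by (4). Rescaling $s$ and adding the $2d$ integrands gives (11).

Sufficiency takes three steps.

*1. From the cube to a torus.* Let $\mathbf n(a,b)$ be the unit vector along $(\sin a,\ \sin b,\ \cos a+\cos b-1)$. This maps the two-torus to the sphere. It has degree one, since $(0,0)$ is the only preimage of the north pole and the Jacobian $J$ is positive there.

Archimedes' theorem on the area of spherical zones gives, for any continuous $h$,

$$\langle h(n_3)J\rangle=\frac1{4\pi^2}\int_{S^2}h(x_3)\,dA=\frac1{2\pi}\int_{-1}^1h(x)\,dx .$$

Apply this in each variable of (11). We obtain $r=\langle\Phi\rangle$, where $\Phi$ is a Nash function on a torus of dimension $2k$.

*2. From a Nash function to a rational function.* The idea is that of writing algebraic series as diagonals [20]. Extend $\Phi$ radially to a neighbourhood of the torus, and apply the Artin–Mazur theorem [21, Theorem 8.4.4] over the real algebraic numbers. It gives Nash functions $y_1=\Phi,y_2,\dots,y_N$ and polynomial equations for them whose Jacobian in $y$ has rank $N$ everywhere on the torus.

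The coefficients lie in a number field. Adjoin a generator of that field as one more unknown, with its minimal polynomial as one more equation. We may then assume that the coefficients are rational.

Multiply the equations by a trigonometric polynomial matrix, with rational coefficients, that approximates a continuous left inverse of the Jacobian. This gives $N$ equations $F_j=0$ whose Jacobian is uniformly close to the identity.

Choose a small rational $\varepsilon$, and rational trigonometric polynomials $y^0$ with $|y-y^0|\ll\varepsilon$. Then $|F_j(y^0+\varepsilon\zeta)-\varepsilon\zeta_j|<\varepsilon$ on the closed unit polydisc in $\zeta$. So the system has exactly one zero there, and the logarithmic residue formula [22] gives

$$\Phi=\frac1{(2\pi i)^N}\oint_{|y_j-y_j^0|=\varepsilon}y_1\,\frac{\det(\partial F/\partial y)}{F_1\cdots F_N}\,dy_1\cdots dy_N .$$

Thus $r=\langle f\rangle$ for a rational function $f$ over $\mathbb Q(i)$ whose denominator has no zero on a torus of some dimension $d$. Taking the real part and then the even part, we may assume that $f$ is even with rational coefficients.

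*3. From a rational function to a network.* Let $\|\cdot\|$ be the sum of the moduli of the Fourier coefficients. In this step all Laurent polynomials have rational coefficients. Subtract from $f$ an even Laurent polynomial of mean zero, and divide by a positive rational number, so that $\|f-1\|$ becomes as small as we please. The rational factor will be restored at the end.

Write $1-1/f=p/q$, with $p,q$ even Laurent polynomials and $q>0$ on the torus. Take an even Laurent polynomial $c$ close to $1/q$ in norm, and put $v=pc$ and $\phi=1-qc$. Then

$$\frac1f=1-\frac v{1-\phi},$$

with $\|v\|$ and $\|\phi\|$ small.

Choose a small rational $\kappa>2\|v\|$. The constant term of $v+\kappa(1-\phi)$ exceeds the sum of the moduli of its other coefficients. Hence

$$v+\kappa(1-\phi)=\sum_{j=1}^mw_j|u_j|^2,$$

where each $u_j$ is $1$ or $1\pm z^x$, the $w_j$ are positive rationals, and $\sum w_j<1/8$.

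Define a Hermitian matrix $\mathbf M(z)$, indexed by $0,\dots,m$, by

$$M_{00}=1+\kappa,\qquad M_{0j}=4w_ju_j,\qquad M_{jj}=16w_j(1-\phi),$$

with no other entries above the diagonal. Taking the Schur complement gives $(\mathbf M^{-1})_{00}=f$. The matrix $\mathbf M(z)$ is the symbol of a real symmetric periodic matrix $M_{\alpha\beta}$. This matrix is strictly diagonally dominant, because $\sum w_j<1/8$ and $\|\phi\|<1/2$.

We now use Gremban's doubling [23]. Take two nodes $\alpha^\pm$ for each index $\alpha$, and join them as follows.

- If $\alpha\ne\beta$ and $M_{\alpha\beta}<0$, join $\alpha^\pm$ to $\beta^\pm$ with conductance $|M_{\alpha\beta}|$. If $M_{\alpha\beta}>0$, join $\alpha^\pm$ to $\beta^\mp$ with that conductance.
- Join both copies of $(x,0)$ to both copies of each lattice neighbour $(x',0)$, with a small rational conductance. This makes the network connected. On potentials that are odd under $\alpha^+\leftrightarrow\alpha^-$, these bonds change only the diagonal.
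- Join $\alpha^+$ to $\alpha^-$, choosing the conductance so that the Laplacian acts on odd potentials exactly as $M$. By diagonal dominance this conductance is positive.

For $\alpha=(0,0)$, the resistance between $\alpha^+$ and $\alpha^-$ is $2\langle(\mathbf M^{-1})_{00}\rangle=2\langle f\rangle$. Multiply all conductances by a rational number to make it $r$. Finally, replace each conductance $a/b$ by $a$ parallel chains of $b$ unit resistors. QED •

**Example 6:** For $k\ge2$ we have $\int_{[0,1]^k}dx/(1+x_1\cdots x_k)=(1-2^{1-k})\zeta(k)$. So $\zeta(3)/\pi^3$ is the resistance between two nodes of a periodic lattice of unit resistors. Whether this number is rational is an open problem. A criterion for rational resistances in all dimensions would have to settle it.

## 7. A local sum rule

Foster's identity says that $\sum_{e\text{ at }v}c_eR_e$ equals $2$ on average over the nodes. The deviation at a single node is, up to a factor, the resistance curvature of [24]. We show that on a rhombic graph it is an abelian integral of the first kind.

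**Proposition.** *Let $v$ be a node of a network on a rhombic graph. There is a holomorphic differential $\eta_v$ on the smooth projective model of $X$, defined over $\overline{\mathbb Q}$, such that*

$$\sum_{e\text{ at }v}c_eR_e-2=\frac1{2\pi i}\int_\gamma\eta_v .\tag{12}$$

*Consequently the left side is either zero or not elementary.*

Remarks:

1. The last sentence follows from (12) and Lemma 2.
2. In probabilistic terms, the mean degree of a node in the random spanning tree is either exactly $2$ or transcendental.
3. The hypothesis on the graph is needed, since a node of degree one has mean degree $1$.

*Proof of the Proposition.* By (H1) we may take $P_0=P$. Let $e=uv$ run over the bonds at $v$, and put

$$N_v=\sum_{e\text{ at }v}c_eH_e-2P=\sum_{u}c_{uv}(D_u-D_v).\tag{13}$$

To see the second equality, write $H_e$ as $D_u+D_v$ minus two entries of $\operatorname{adj}\mathbf L$ times monomials. Then use the $vv$ entries of $\mathbf L\operatorname{adj}\mathbf L=(\operatorname{adj}\mathbf L)\mathbf L=P\,\mathbf I$.

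The left side of (12) is $\langle N_v/P\rangle$. We take $\eta_v=N_v\omega$ and show that it has no poles.

*1. The exponents of $N_v$ are interior to the Newton polygon $\Delta$ of $P$.* A *track* is an infinite chain of rhombi joined along parallel sides. Let $T\in\mathbb Z^2$ run over the homology classes of the tracks on the quotient torus, one for each track. By [25, Theorem 3.12 and Section 5], $\Delta$ is the sum of the segments $[-T/2,T/2]$. Equivalently,

$$\Delta=\{m:\ |m\wedge x|\le h(x)\text{ for all }x\in\mathbb Z^2\},\qquad h(x)=\tfrac12\sum_T|T\wedge x| .$$

Fix a node $u$ and a vector $x\ne0$. Two tracks cross at most once. So a shortest path along sides of rhombi crosses each track separating its ends exactly once, and crosses no other track.

Translates of a track are equal or disjoint, so exactly $2h(x)$ tracks separate $u$ from $u+x$. The path from $u$ to $u+x$ alternates between nodes and centres of faces. On the torus it becomes a closed curve of class $x$ that meets the network only at nodes. It does so $h(x)$ times, at least once at $u$.

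A monomial $z^m$ in the determinant $D_u$ comes from vertex-disjoint directed cycles on the torus that avoid $u$ and have total class $m$. Each passage of our curve through a node other than $u$ contributes at most one, in absolute value, to the intersection number with these cycles. Therefore

$$|m\wedge x|\le h(x)-1 .$$

So $m$ is interior to $\Delta$, and by (13) the same holds for the exponents of $N_v$.

*2. $N_v$ vanishes at every singular point $q$ of $X$.* By (13) it is enough to show that $H_e(q)=0$ for each bond $e$. Suppose not. Adding $\varepsilon$ to $c_e$ replaces $P$ by $P+\varepsilon H_e$.

By (H3) and the Morse lemma with a parameter, there are local coordinates, compatible with complex conjugation, in which the new curve is

$$x_1^2+x_2^2+\mu(\varepsilon)=0,\qquad\mu(0)=0,\quad\mu'(0)\ne0 .$$

Choose $\varepsilon$ so that $\mu>0$. Near $q$ the curve is then an annulus without real points, and its quotient by conjugation is a Möbius strip.

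The map in (H2) takes equal values at conjugate points and is at most two-to-one. It therefore maps this Möbius strip continuously and injectively into the plane, which is impossible.

*3. The curve is smooth at infinity.* Let $\bar X$ be the closure of $X$ in the toric surface of $\Delta$. It avoids the torus-fixed points. Near a boundary point of $\bar X$, choose monomial coordinates $(s,t)$ in which the point is $(0,t_0)$ with $t_0\ne0$.

By (H1), $t$ is not constant on $X$. So each branch has the form

$$s=\tau^a,\qquad t=t_0\exp(\beta\tau^b+\cdots),\qquad\beta\ne0,\ b\ge1 .$$

On a small circle $|s|=\varepsilon$, the function $\log|t/t_0|$ changes sign at least $2b$ times along this branch. Each change gives a point of $X$ with $|s|=\varepsilon$ and $|t|=|t_0|$. By (H2) there is only one branch, and it has $b=1$. Thus $\bar X$ is smooth there.

By the adjunction formula, $z^m\omega$ is regular at the smooth points of $\bar X$ whenever $m$ is interior to $\Delta$. At an ordinary double point, $\omega$ has a simple pole on each branch, and step 2 cancels it. Hence $\eta_v$ is holomorphic.

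Finally, by step 1 the lowest power of $z_2$ in $N_v$ exceeds that in $P$. So the term $a$ in (5) is zero, and (5) becomes (12). QED •

## References

[1] F. Y. Wu, Theory of resistor networks: The two-point resistance, *J. Phys. A* **37** 6653 (2004).

[2] J. Cserti, Application of the lattice Green's function for calculating the resistance of an infinite network of resistors, *Am. J. Phys.* **68** 896 (2000).

[3] J. Cserti, G. Széchenyi and G. Dávid, Uniform tiling with electrical resistors, *J. Phys. A* **44** 215201 (2011).

[4] A. Kassel and D. B. Wilson, The looping rate and sandpile density of planar graphs, *Amer. Math. Monthly* **123** 19 (2016).

[5] R. Kenyon, The Laplacian and Dirac operators on critical planar graphs, *Invent. Math.* **150** 409 (2002).

[6] M. L. Glasser and J. Boersma, Exact values for the cubic lattice Green functions, *J. Phys. A* **33** 5017 (2000).

[7] G. Wüstholz, Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen, *Ann. of Math.* **129** 501 (1989).

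[8] A. Huber and G. Wüstholz, *Transcendence and Linear Relations of 1-Periods* (Cambridge University Press, 2022).

[9] R. Kenyon and A. Okounkov, Planar dimers and Harnack curves, *Duke Math. J.* **131** 499 (2006).

[10] C. Boutillier and B. de Tilière, The critical Z-invariant Ising model via dimers: the periodic case, *Probab. Theory Related Fields* **147** 379 (2010).

[11] T. George, Spectra of biperiodic planar networks, arXiv:1901.06353.

[12] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).

[13] R. Kenyon, Determinantal spanning forests on planar graphs, *Ann. Probab.* **47** 952 (2019).

[14] G. Mikhalkin and H. Rullgård, Amoebas of maximal area, *Int. Math. Res. Notices* **2001** 441 (2001).

[15] R. Kenyon and J.-M. Schlenker, Rhombic embeddings of planar quad-graphs, *Trans. Amer. Math. Soc.* **357** 3443 (2005).

[16] A. Abrams and R. Kenyon, Fixed-energy harmonic functions, *Discrete Analysis* 2017:18.

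[17] D. Mumford, The topology of normal singularities of an algebraic surface and a criterion for simplicity, *Publ. Math. IHÉS* **9** 5 (1961).

[18] J. Ayoub, Periods and the conjectures of Grothendieck and Kontsevich–Zagier, *Eur. Math. Soc. Newsl.* **91** 12 (2014).

[19] M. Kontsevich and D. Zagier, Periods, in *Mathematics Unlimited: 2001 and Beyond* (Springer, 2001), p. 771.

[20] J. Denef and L. Lipshitz, Algebraic power series and diagonals, *J. Number Theory* **26** 46 (1987).

[21] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).

[22] L. A. Aizenberg and A. P. Yuzhakov, *Integral Representations and Residues in Multidimensional Complex Analysis* (American Mathematical Society, 1983).

[23] K. D. Gremban, *Combinatorial Preconditioners for Sparse, Symmetric, Diagonally Dominant Linear Systems*, Ph.D. thesis (Carnegie Mellon University, 1996).

[24] K. Devriendt and R. Lambiotte, Discrete curvature on graphs from the effective resistance, *J. Phys. Complexity* **3** 025008 (2022).

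[25] A. B. Goncharov and R. Kenyon, Dimers and cluster integrable systems, *Ann. Sci. Éc. Norm. Supér.* **46** 747 (2013).
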